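\documentclass[11pt, twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{fact}[theor]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{observation}[theor]{Observation}
\newtheorem{termin}[theor]{Terminology and notation}

\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mbC}{\mathbf{C}}
\newcommand{\mbG}{\mathbf{G}}
\newcommand{\mbK}{\mathbf{K}}
\newcommand{\mbP}{\mathbf{P}}
\newcommand{\mbX}{\mathbf{X}}
\newcommand{\Forb}{\mathbf{Forb}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\val}{\mathrm{val}}
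\newcommand{\aut}{\mathrm{aut}}

\title[The limit law for almost $l$-partite graphs]
{An elementary proof of the limit law\\ for almost $l$-partite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mbP_n(l,d)$ consist of the graphs on $\{1,\ldots,n\}$ whose vertex set
splits into $l$ parts, each inducing a graph of maximum degree at most $d$.
Koponen proved that these graphs obey a first-order limit law, which is a
zero-one law exactly when $d \leq 1$. We give a short, self-contained proof
that handles all $l \geq 1$ and $d \geq 0$ together. The structure theory of
random graphs with bounded degree, on which the original proof rests, is
replaced by one formula for the probability of a fixed local pattern. This
formula comes from counting the ways to delete an edge, and needs neither
asymptotic enumeration nor the configuration model.
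\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

\noindent
A class of finite graphs has a {\em limit law} if, for each first-order
sentence, the proportion of its members on $[n] = \{1,\ldots,n\}$ that satisfy
the sentence converges as $n \to \infty$. It has a {\em zero-one law} if,
moreover, only the limits 0 and 1 occur. The class of all graphs has a zero-one
law, by Glebskii, Kogan, Liogonkii and Talanov \cite{Gleb} and Fagin
\cite{Fag}. So do the $l$-partite graphs, by Kolaitis, Pr\"omel and Rothschild
\cite{KPR}. Among sparse graphs short cycles appear with probabilities strictly
between 0 and 1, and one can only expect a limit law. Lynch obtained such laws
for very sparse random graphs \cite{Lyn92} and for graphs with prescribed
degrees \cite{Lyn05} (see Larrauri and Perarnau \cite{LP} for a correction),
and Koponen \cite{Kop12} obtained one for graphs of maximum degree at most $d$.

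Almost $l$-partite graphs combine the dense and the sparse behaviour. Let
$\mbP_n(l,d)$ be the set of graphs on $[n]$ whose vertex set can be split into
$l$ parts, each inducing a graph of maximum degree at most $d$. Our purpose is
to give a simpler proof of the main theorem of \cite{Kop13}.

\begin{theor}[Koponen \cite{Kop13}]\label{main}
Fix integers $l \geq 1$ and $d \geq 0$.
\begin{itemize}
\item[(i)] For each first-order sentence $\varphi$, the proportion of graphs in
$\mbP_n(l,d)$ satisfying $\varphi$ has a limit as $n \to \infty$.
\item[(ii)] If $d \leq 1$, every such limit is $0$ or $1$.
\item[(iii)] If $d \geq 2$, some sentence has the limit
$1 - e^{-l(d-1)^3/6}$, which is neither $0$ nor~$1$.
\end{itemize}
\end{theor}

\noindent
The proof in \cite{Kop13} takes the case $d = 0$ from \cite{KPR} and the case
$l = 1$ from \cite{Kop12}, and treats $d = 1$ separately. For the other cases
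it imports an estimate on colour classes from \cite{Kop09} and two structure
theorems for $\mbP_n(1,d)$ from \cite{Kop12}. The latter are proved by
enumerating multigraphs according to their degree sequences and then passing to
simple graphs through the configuration model. We use none of these results.
Three changes make this possible.

First, we never fix a degree sequence. We allow each vertex its own degree
bound and find, by double counting, the effect of lowering one bound by one
(Lemma~\ref{ratio}). This gives the probability of every local pattern. Once
missing edges are recorded as `stubs', the three kinds of rare objects in
\cite{Kop12} become a single kind, the connected 2-regular patterns.
Second, we choose a graph together with its partition. The edges between the
parts are then exactly independent, also among the rare objects, and one
comparison of cardinalities takes us back to $\mbP_n(l,d)$.
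Third, we recognise the partition by counting the common neighbours of $l$
vertices.

The overall plan remains that of \cite{Kop13}: large parts, extension
properties, a definable partition, and a game that starts from the
neighbourhoods of the rare objects. The conclusions of Corollary~\ref{counts}
are essentially those of \cite{Kop12}; what is different is their derivation.
Deleting an edge is the simplest instance of the switching method (see McKay
\cite{McK}), and for $d = 1$ Lemma~\ref{ratio} is a form of the estimate of
Chowla, Herstein and Moore \cite{CHM} for the ratio of consecutive involution
numbers. Our moment calculations are the usual ones for small subgraphs
\cite{Bol}, and counting coloured graphs in place of colourable ones is a
familiar device. The game strategy is that of Hanf's theorem (see \cite{EF}),
anchored at short cycles as in \cite{Lyn92}. A general theory of random
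relations over a fixed sequence of bounded degree structures is developed in
\cite{Kop24}; we do not need it.

Let $\Forb_n(\mcH)$ be the set of graphs on $[n]$ without a subgraph isomorphic
to $\mcH$, and let $\mcK_{1,s_1,\ldots,s_l}$ be the complete multipartite graph
with classes of the indicated sizes. As in \cite{Kop13}, Theorem~\ref{main} and
a theorem of Hundack, Pr\"omel and Steger \cite{HPS} have the following
consequence.

\begin{theor}[Koponen \cite{Kop13}]\label{forbidden}
For $l \geq 2$ and $1 \leq s_1 \leq \ldots \leq s_l$, the sets
$\Forb_n(\mcK_{1,s_1,\ldots,s_l})$ obey a limit law. It is a zero-one law if
$s_1 \leq 2$. If $s_1 \geq 3$, infinitely many pairwise contradictory sentences
have limits strictly between $0$ and $1$.
\end{theor}

\noindent
Section~\ref{bounded} deals with a single part.
Section~\ref{colourings} joins the parts and establishes the extension
property, from which Section~\ref{unique} deduces that the partition is almost
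always unique and definable. Theorem~\ref{main} is proved in
Section~\ref{limit}, and Theorem~\ref{forbidden} in Section~\ref{last}.

\begin{termin}
Graphs are finite, undirected and simple, and formulas are built from equality
and the edge relation. The integers $l$ and $d$ are fixed throughout. An event
holds {\em a.a.s.} if its probability tends to 1 as $n \to \infty$. We write
$f \sim g$ for $f/g \to 1$, and $(x)_j = x(x-1)\cdots(x-j+1)$.
\end{termin}

\noindent
Apart from the inequalities of Markov and Chebyshev, the proof of
Theorem~\ref{main} quotes only the following two textbook results.

\begin{fact}\label{facts}
{\rm (i) \cite{EF}} If Duplicator has a winning strategy in the $k$-round
Ehrenfeucht--Fra\"iss\'e game on two graphs, then they satisfy the same
sentences of quantifier rank at most $k$.\\
{\rm (ii) \cite[Theorem 1.23]{Bol}} Let $X_1,\ldots,X_t$ be non-negative
integer valued random variables depending on $n$. If
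$\Exp \prod_i (X_i)_{a_i} \to \prod_i \lambda_i^{a_i}$ for all integers
$a_1,\ldots,a_t \geq 0$, then $X_1,\ldots,X_t$ converge jointly to independent
Poisson variables with means $\lambda_1,\ldots,\lambda_t$.
\end{fact}

\section{Graphs with bounded degree}\label{bounded}

\noindent
For a function $c : [n] \to \{0,\ldots,d\}$, put $|c| = \sum_v c(v)$ and let
$\mbG(c)$ be the set of graphs on $[n]$ in which $\deg v \leq c(v)$ for all
$v$. If $c(v) \geq 1$, let $c^v$ be obtained from $c$ by subtracting 1 at $v$.

\begin{lem}\label{ratio}
Whenever $c(v) \geq 1$ we have
$$\frac{|\mbG(c)|}{|\mbG(c^v)|} \ = \ \frac{\sqrt{|c|} + O(1)}{c(v)},$$
where the implied constant depends only on $d$.
\end{lem}

\begin{proof}
Choose a graph uniformly from $\mbG(c)$ and call $v$ {\em open} if
$\deg v < c(v)$. Let $I_v$ be the indicator of this event and $U = \sum_v I_v$.
Write $p(c,v) = \Exp I_v$ and $u(c) = \Exp U$. If $c(v) \geq 1$, then $v$ is
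open precisely in the graphs of $\mbG(c^v)$, so
$p(c,v) = |\mbG(c^v)|/|\mbG(c)| > 0$.

For $v \neq w$, deletion of the edge $vw$ is a bijection which shows that
\begin{equation}\label{delete}
\Prob(vw \text{ is an edge}) \ = \
\Prob(v \text{ and } w \text{ are open and non-adjacent}).
\end{equation}
Sum this over $w \neq v$. If $v$ is open, then all but at most $d$ of the open
vertices are different from $v$ and non-adjacent to it. Hence
$0 \leq \Exp(I_vU) - \Exp \deg v \leq d\,p(c,v)$. Since also
$0 \leq c(v) - \deg v \leq d I_v$, we obtain
\begin{equation}\label{balance}
\big| c(v) - \Exp(I_vU) \big| \ \leq \ d\,p(c,v).
\end{equation}

We use \eqref{balance} in two ways. Summing it over $v$ gives
$u(c)^2 \leq \Exp U^2 \leq |c| + d\,u(c)$, and therefore
$u(c) \leq \sqrt{|c|} + d$ for every $c$.
Next let $c(v) \geq 1$. Given $I_v = 1$, the graph is uniform in $\mbG(c^v)$,
and replacing $c$ by $c^v$ changes the number of open vertices by at most one.
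So division of \eqref{balance} by $p(c,v)$ gives
\begin{equation}\label{recursion}
\Big| \frac{c(v)}{p(c,v)} - u(c^v) \Big| \ \leq \ d+1.
\end{equation}
The upper bound on $u(c^v)$ now yields
$p(c,v) \geq c(v)/(\sqrt{|c|} + 2d + 1)$, which is also true if $c(v) = 0$.
Summing over $v$ once more,
$$u(c) \ \geq \ \frac{|c|}{\sqrt{|c|} + 2d + 1} \ \geq \ \sqrt{|c|} - 2d - 1.$$
Thus $u(c) = \sqrt{|c|} + O(1)$ for every $c$. Apply this to $c^v$ and insert
the result in \eqref{recursion}.
\end{proof}

\begin{defin}\label{patterns}
(i) A {\em pattern} is a graph with a number of {\em stubs} assigned to each
vertex, such that the {\em valency} $\val(v)$, the number of edges and stubs at
$v$, is at most $d$ for all $v$. A graph of maximum degree at most $d$ is viewed
as a pattern by giving $d - \deg v$ stubs to each vertex $v$.\\
(ii) We write $\mcH \subseteq \mcH'$, and call $\mcH$ a {\em subpattern}, if
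$\mcH$ is a subgraph of $\mcH'$ and no vertex has more stubs in $\mcH$ than in
$\mcH'$. Accordingly, unions and intersections take the larger and the smaller
number of stubs at each vertex. A {\em copy} of $\mcH$ is a subpattern
isomorphic to $\mcH$.\\
(iii) For a pattern $\mcH$ with $s$ stubs altogether, put (with $0^0 = 1$)
$$\rho(\mcH) = |V(\mcH)| - |E(\mcH)| - \frac{s}{2}
= \sum_{v} \Big(1 - \frac{\val(v)}{2}\Big),
\qquad
\gamma(\mcH) = \prod_{v} \frac{(d)_{\val(v)}}{d^{\val(v)/2}} > 0.$$
(iv) A {\em circuit} is a non-empty connected pattern in which every valency is
2. A {\em plain tree} is a pattern which is a tree and has at most one stub.
\end{defin}

\noindent
So a circuit is a cycle, or a path with a stub at each end, where the path may
be one vertex with two stubs. Circuits have $\rho = 0$, and no circuit contains
another. In the rest of this section $\mcG$ is uniform in $\mbP_n(1,d)$ and
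$X_{\mcH}$ is the number of copies of $\mcH$ in $\mcG$.

\begin{lem}\label{formula}
For a fixed pattern $\mcH$ whose vertices are positive integers,
$$\Prob(\mcH \subseteq \mcG) \ \sim \ \gamma(\mcH)\, n^{\rho(\mcH) - |V(\mcH)|},
\qquad \text{and hence} \qquad
\Exp X_{\mcH} \ \sim \ \frac{\gamma(\mcH)}{\aut(\mcH)}\, n^{\rho(\mcH)},$$
where $\aut(\mcH)$ is the number of automorphisms of $\mcH$.
\end{lem}

\begin{proof}
If $d = 0$, both sides of the first formula equal 1, so let $d \geq 1$. Put
$c(v) = d - \val(v)$ for the vertices of $\mcH$ and $c(v) = d$ elsewhere.
Deleting the edges of $\mcH$ maps the graphs with $\mcH \subseteq \mcG$
bijectively onto the members of $\mbG(c)$ that have no edge of $\mcH$. These
form a proportion $1 - o(1)$ of $\mbG(c)$, since by \eqref{delete} and
Lemma~\ref{ratio} a given edge $vw$ has probability at most
$p(c,v) = O(n^{-1/2})$ there. Thus
$\Prob(\mcH \subseteq \mcG) \sim |\mbG(c)|/|\mbP_n(1,d)|$.

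Pass from the constant function $d$ to $c$ in a bounded number of unit steps.
By Lemma~\ref{ratio}, lowering a value from $j$ to $j-1$ multiplies the number
of graphs by $(1+o(1))\,j/\sqrt{dn}$. The product of these factors is asymptotic
to $\prod_v (d)_{\val(v)} (dn)^{-\val(v)/2}$, as claimed. Finally, there are
$(n)_{|V(\mcH)|}/\aut(\mcH)$ possible copies of $\mcH$.
\end{proof}

\begin{cor}\label{counts}
{\rm (a)} If $\rho(\mcH) < 0$, then a.a.s.\ $\mcG$ contains no copy of $\mcH$.\\
{\rm (b)} For pairwise non-isomorphic circuits $\mcC_1,\ldots,\mcC_t$, the
variables $X_{\mcC_i}$ converge jointly to independent Poisson variables with
means $\gamma(\mcC_i)/\aut(\mcC_i)$.\\
{\rm (c)} If $\mcT$ is a plain tree, then a.a.s.\ $\mcG$ contains at least
$n^{1/3}$ vertex-disjoint copies of $\mcT$.
\end{cor}

\begin{proof}
Part (a) is Markov's inequality. For the other parts, fix patterns
$\mcH_1,\ldots,\mcH_j$ and consider sequences consisting of one copy of each in
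$\mcG$. Under disjoint unions $\gamma$ is multiplicative and $\rho$ is additive.
So by Lemma~\ref{formula} the expected number of vertex-disjoint sequences is
asymptotic to $\prod_i \Exp X_{\mcH_i}$. The other sequences have finitely many
possible unions $\mcH$, up to isomorphism, and each $\mcH$ contributes
$O(n^{\rho(\mcH)})$.

(b) A mixed factorial moment counts sequences of distinct circuits. In their
union all valencies are at least 2. If two of the circuits meet, then some
valency exceeds 2, since otherwise their component would be a circuit containing
both. In that case the union has $\rho < 0$. So only disjoint sequences
contribute to the limit, and Fact~\ref{facts}(ii) applies.

(c) Every non-empty subpattern of $\mcT$ has $\rho \geq 1/2$. So copies
$\mcT_1, \mcT_2$ with a common vertex satisfy
$$\rho(\mcT_1 \cup \mcT_2) \ = \ 2\rho(\mcT) - \rho(\mcT_1 \cap \mcT_2)
\ \leq \ 2\rho(\mcT) - 1/2.$$
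It follows that $\Exp X_{\mcT}^2 \sim (\Exp X_{\mcT})^2$. By Chebyshev's
inequality, a.a.s.\ $X_{\mcT} \geq \frac12 \Exp X_{\mcT}$, and this is of order
at least $\sqrt{n}$. As degrees are bounded, each copy meets a bounded number of
others, so the disjoint copies can be chosen greedily.
\end{proof}

\section{Colourings and extension properties}\label{colourings}

\begin{defin}
A {\em colouring} of a graph $\mcG$ on $[n]$ is a surjection
$\chi : [n] \to [l]$ under which no vertex has more than $d$ neighbours of its
own colour. We call $(\mcG,\chi)$ a {\em coloured graph} and write
$V_i = \chi^{-1}(i)$. An edge is {\em inner} if its ends have the same colour,
and a {\em cross edge} otherwise. The {\em inner graph}, formed by all vertices
and the inner edges, is viewed as a pattern, and so is each induced subgraph
$\mcG[V_i]$. The set of coloured graphs on $[n]$ is denoted by $\mbC_n$.
\end{defin}

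\noindent
We assume that $n \geq l$. Empty parts can then be avoided by splitting other
parts, so $\mbP_n(l,d)$ is the set of graphs on $[n]$ that have a colouring.
{\em From now on, probabilities refer to a uniformly chosen
$(\mcG,\chi) \in \mbC_n$.} Given $\chi$, each $\mcG[V_i]$ is a uniform graph of
maximum degree at most $d$ on $V_i$, each possible cross edge is present with
probability $1/2$, and all these choices are independent.

\begin{lem}\label{large}
A.a.s.\ $|V_i| \geq n/(2l)$ for all $i \in [l]$.
\end{lem}

\begin{proof}
The number of possible cross edges for $\chi$ is
$$x(\chi) \ = \ \frac{n^2}{2}\Big(1 - \frac1l\Big)
- \frac12 \sum_{i=1}^l \Big(|V_i| - \frac{n}{l}\Big)^2.$$
There are between 1 and $n^{dn}$ possible inner graphs, so $\chi$ is a colouring
of between $2^{x(\chi)}$ and $n^{dn}2^{x(\chi)}$ graphs. The sum of squares is
at most $l$ when the parts are as equal as possible, and at least $n^2/(4l^2)$
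when some $|V_i| < n/(2l)$. The latter event therefore has probability at most
$l^n n^{dn} 2^{l/2 - n^2/(8l^2)} = o(1)$.
\end{proof}

\noindent
By conditioning on $\chi$ we may thus apply Corollary~\ref{counts} to the $l$
parts independently. The errors depend only on the sizes of the parts, so they
tend to 0 uniformly for the $\chi$ of Lemma~\ref{large}.

\begin{defin}\label{extension}
A coloured graph has the {\em $m$-extension property} if the following holds for
every colour $i$, every plain tree $\mcT$ with at most $m$ vertices, every set
$S$ of at most $m$ vertices, and every
$F \subseteq V(\mcT) \times (S \setminus V_i)$. There is an isomorphism $h$ from
$\mcT$ onto a subpattern of $\mcG[V_i]$ disjoint from $S$ such that, for
$t \in V(\mcT)$ and $s \in S \setminus V_i$, the vertices $h(t)$ and $s$ are
adjacent exactly when $(t,s) \in F$.
\end{defin}

\begin{lem}\label{extension holds}
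For each fixed $m$, the $m$-extension property holds a.a.s.
\end{lem}

\begin{proof}
By Corollary~\ref{counts}(c), a.a.s.\ each $\mcG[V_i]$ contains $n^{1/4}$
disjoint copies of each of the finitely many $\mcT$. Condition on a colouring
and an inner graph for which this is so. Given $i, \mcT, S, F$, at least
$n^{1/4} - m$ of these copies avoid $S$. Each of them has the required cross
edges to $S$ with probability at least $2^{-m^2}$, independently of the others.
So the property fails with probability
$O\big(n^m (1 - 2^{-m^2})^{n^{1/4} - m}\big) = o(1)$.
\end{proof}

\section{Uniqueness and definability of the partition}\label{unique}

\begin{defin}
For $l \geq 2$, let $\xi(x,y)$ be the first-order formula saying that, for all
$z_3,\ldots,z_l$, the vertices $x,y,z_3,\ldots,z_l$ have more than $ld$ common
neighbours. For $l = 1$, let $\xi(x,y)$ be identically true.
\end{defin}

\begin{lem}\label{definable}
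If $(\mcG,\chi)$ has the $l(d+1)$-extension property, then $\xi(x,y)$ holds in
$\mcG$ exactly when $\chi(x) = \chi(y)$, and $\mcG$ has exactly $l!$ colourings.
\end{lem}

\begin{proof}
We may assume that $l \geq 2$. Let $\chi'$ be any colouring of $\mcG$. We claim
that
$$\chi(x) = \chi(y) \ \Longrightarrow \ \mcG \models \xi(x,y)
\ \Longrightarrow \ \chi'(x) = \chi'(y).$$
If $\chi(x) = \chi(y)$, then any $x,y,z_3,\ldots,z_l$ miss some part $V_i$ of
$\chi$. Apply the extension property $ld+1$ times, with $\mcT$ a single vertex
without stubs and $S$ consisting of $x,y,z_3,\ldots,z_l$ and the vertices
already found. This gives $ld+1$ common neighbours in $V_i$.

If $\chi'(x) \neq \chi'(y)$, choose $z_3,\ldots,z_l$ with the remaining
$\chi'$-colours. A common neighbour of $x,y,z_3,\ldots,z_l$ shares its
$\chi'$-colour with one of them, so there are at most $ld$ common neighbours.
This proves the claim.

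Taking $\chi' = \chi$ gives the first assertion. For general $\chi'$, the claim
says that the partition of $\chi$ refines that of $\chi'$. Both have $l$
non-empty parts, so they are equal.
\end{proof}

\begin{cor}\label{transfer}
For all sets $\mbX_n \subseteq \mbP_n(l,d)$ we have
$\Prob(\mcG \in \mbX_n) = |\mbX_n|/|\mbP_n(l,d)| + o(1)$.
\end{cor}

\begin{proof}
Each member of $\mbP_n(l,d)$ has at least $l!$ colourings. By
Lemmas~\ref{extension holds} and~\ref{definable}, a.a.s.\ $\mcG$ has exactly
$l!$. Hence $(1-o(1))|\mbC_n| \leq l!\,|\mbP_n(l,d)| \leq |\mbC_n|$, and
$$\Prob(\mcG \in \mbX_n) \ \geq \ \frac{l!\,|\mbX_n|}{|\mbC_n|}
\ = \ \frac{|\mbX_n|}{|\mbP_n(l,d)|} - o(1).$$
The same inequality for the complement of $\mbX_n$ completes the proof.
\end{proof}

\noindent
In particular, almost every graph in $\mbP_n(l,d)$ has only one partition of the
required kind, and $\xi$ defines it.

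\section{The limit law}\label{limit}

\noindent
In this section all distances are measured in the inner graph, and the distance
to the empty set is infinite.

\begin{defin}
Let $A$ be a set of vertices of a coloured graph and let $r \geq 1$.\\
(i) The {\em ball} $\mcB(A,r)$ is the pattern formed by the vertices at distance
at most $r$ from $A$, together with all inner edges and stubs at vertices of
distance {\em less than} $r$ from $A$.\\
(ii) $\mcN(A,r)$ is $\mcB(A,r)$ together with the colours of its vertices and
all cross edges between them.\\
(iii) An {\em embedding} of $\mcN(A,r)$ into a coloured graph is an isomorphism
from $\mcB(A,r)$ onto a subpattern of its inner graph which preserves colours,
and preserves adjacency and non-adjacency between vertices of different colours.
\end{defin}

\begin{observation}\label{onto}
Every embedding $f$ of $\mcN(A,r)$ is an isomorphism onto $\mcN(f(A),r)$.
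Indeed, a vertex $v$ at distance less than $r$ from $A$ already has valency $d$
in $\mcB(A,r)$, so its edges and stubs account for all inner edges and stubs at
$f(v)$. By induction on $j \leq r$, the map $f$ therefore takes the vertices
within distance $j$ of $A$ onto those within distance $j$ of $f(A)$.
\end{observation}

\begin{defin}
Fix $k \geq 1$ and put $R = 3^k$. A {\em short circuit} of a coloured graph is a
circuit in its inner graph with at most $R$ vertices. Let $Z$ be the set of
vertices on short circuits. The {\em core} is the isomorphism type of
$\mcN(Z,R)$ with the set $Z$ marked. It may be empty.
\end{defin}

\noindent
There are countably many possible cores. We show that the core has a limiting
distribution, and then that it almost always decides the sentences of quantifier
rank at most $k$.

\begin{lem}\label{core converges}
For each $K$, the probability that the core is $K$ tends to a limit $p_K$, and
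$\sum_K p_K = 1$.
\end{lem}

\begin{proof}
Let the vector $Y$ list the number of short circuits of each colour and
isomorphism type. By Corollary~\ref{counts}(b), it converges in distribution to
a vector of independent Poisson variables. The ball of radius $R$ around a short
circuit is connected, contains the circuit, and has at most $M = R(d+1)^R$
vertices. By Corollary~\ref{counts}(a), a.a.s.\ the inner graph has no
subpattern with $\rho < 0$ and at most $2M$ vertices. Call this event $D$.

Any connected pattern containing a circuit $\mcC$ can be built from $\mcC$ in
two stages. First add edges leading to new vertices, which keeps $\rho = 0$.
Then add the remaining edges and stubs, each of which lowers $\rho$. So if such
a pattern has $\rho \geq 0$, it is $\mcC$ with trees without stubs attached, and
it contains no second circuit.

On $D$ this has two consequences. The balls of radius $R$ around different short
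circuits are disjoint, since otherwise their union would be connected.
Moreover, the ball around $\mcC$ is determined by $\mcC$ up to isomorphism,
because its trees branch so as to give valency $d$ to every vertex at distance
less than $R$ from $\mcC$, and stop at distance $R$.

Thus, on $D$, the vector $Y$ determines the core except for its cross edges.
Given $\chi$ and the inner graph, these are independent and have probability
$1/2$. Hence the distribution of the core, conditioned on $D$ and $Y = y$,
depends on $y$ but not on $n$. Since $\Prob(D) \to 1$ and $Y$ has a limiting
distribution, the lemma follows.
\end{proof}

\begin{lem}\label{game}
Let $K$ be a core with $|K|$ vertices, and put $m_K = |K| + k(d+1)^R$. Suppose
that $(\mcG,\chi)$ and $(\mcG',\chi')$ both have core $K$ and the
$m_K$-extension property. Then $\mcG$ and $\mcG'$ satisfy the same sentences of
quantifier rank at most $k$.
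\end{lem}

\begin{proof}
We give a strategy for Duplicator in the $k$-round game. Suppose that
$a_1,\ldots,a_j$ in $\mcG$ and $a'_1,\ldots,a'_j$ in $\mcG'$ have been played.
Put $A = Z \cup \{a_1,\ldots,a_j\}$ and $A' = Z' \cup \{a'_1,\ldots,a'_j\}$,
where $Z'$ is the set of vertices on short circuits of $(\mcG',\chi')$.
Duplicator maintains an isomorphism
$$f : \mcN(A,3^{k-j}) \to \mcN(A',3^{k-j})
\quad \text{with } f(Z) = Z' \text{ and } f(a_i) = a'_i \text{ for } i \leq j.$$
For $j = 0$ it exists because the cores agree. For $j = k$ it wins the game,
since $\mcN(A,1)$ contains all edges, inner or cross, between members of $A$.

Let $j < k$ and $r = 3^{k-j-1}$. By symmetry we may assume that Spoiler plays a
vertex $a$ of $\mcG$. By Observation~\ref{onto}, it suffices to find an embedding
$g$ of $\mcN(A \cup \{a\},r)$ into $(\mcG',\chi')$ that agrees with $f$ on $A$.
Duplicator then answers $g(a)$.

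{\em Case 1: $\dist(a,A) \leq 2r$.} Then
$\mcB(A \cup \{a\},r) \subseteq \mcB(A,3r)$, and we let $g$ be the restriction
of $f$.

{\em Case 2: $\dist(a,A) > 2r$.} Then $\mcB(A \cup \{a\},r)$ is the disjoint
union of $\mcB(A,r)$ and $\mcT = \mcB(\{a\},r)$. We check that $\mcT$ is a plain
tree. It has a spanning tree of depth at most $r$ rooted at $a$. A further edge,
or a pair of stubs, would form a circuit with a path of this tree. That circuit
would have at most $2r+1 \leq R$ vertices, which is impossible because $\mcT$ is
disjoint from $Z$.

All vertices of $\mcT$ have the colour $i = \chi(a)$. Let $S$ be the image under
$f$ of the vertex set of $\mcB(A,r)$. Both $\mcT$ and $S$ have at most $m_K$
vertices. The extension property of $(\mcG',\chi')$ gives an isomorphism $h$ from
$\mcT$ onto a subpattern of $\mcG'[V'_i]$ disjoint from $S$ such that
$$h(t)f(s) \text{ is an edge of } \mcG' \ \Longleftrightarrow \
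ts \text{ is an edge of } \mcG$$
for all $t$ in $\mcT$ and all $s$ in $\mcB(A,r)$ of colour other than $i$. Let
$g$ be $f$ on $\mcB(A,r)$ and $h$ on $\mcT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{transfer} we may compute all limits in $\mbC_n$.

(i) Choose $k \geq 1$ at least as large as the quantifier rank of $\varphi$. Let
$\mbK_\varphi$ be the set of cores $K$ such that $\varphi$ holds in every
coloured graph with core $K$ and the $m_K$-extension property. By
Lemmas~\ref{extension holds}, \ref{core converges} and~\ref{game}, the
probability that the core is $K$ and $\mcG \models \varphi$ tends to $p_K$ if
$K \in \mbK_\varphi$, and to 0 otherwise. Since $\sum_K p_K = 1$, for each
$\varepsilon > 0$ some finite set of cores has probability at least
$1 - \varepsilon$ for all large $n$. Therefore
$$\lim_{n \to \infty} \Prob(\mcG \models \varphi) \ = \
\sum_{K \in \mbK_\varphi} p_K.$$

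(ii) If $d \leq 1$, there are no circuits. So the core is always empty, and the
sum is 0 or 1.

(iii) Let $\tau$ say that there is a triangle $xyz$ with $\xi(x,y)$ and
$\xi(x,z)$. By Lemmas~\ref{extension holds} and~\ref{definable}, a.a.s.\ $\tau$
holds exactly when the inner graph has a triangle. A triangle has
$\gamma = (d-1)^3$ and six automorphisms. By Corollary~\ref{counts}(b), applied
to the $l$ parts, $\Prob(\mcG \models \tau) \to 1 - e^{-l(d-1)^3/6}$.
\end{proof}

\section{Forbidden subgraphs}\label{last}

\noindent
The following result, quoted here in a form equivalent to
\cite[Theorem 1.1]{Kop13}, is needed only for Theorem~\ref{forbidden}.

\begin{theor}[\cite{HPS}]\label{HPS theorem}
Let $\mcH$ have chromatic number $l+1 \geq 3$. Suppose that $\mcH$ can be made
$l$-partite by deleting $d+1$ edges with a common endpoint, but not by deleting
fewer such edges. Then the proportion of graphs in $\Forb_n(\mcH)$ that belong
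to $\mbP_n(l,d)$ tends to $1$.
\end{theor}

\noindent
Let $\mcH = \mcK_{1,s_1,\ldots,s_l}$ be as in Theorem~\ref{forbidden} and put
$d = s_1 - 1$. The next lemma is \cite[Lemma 6.1]{Kop13}; we prove it by counting
instead of induction.

\begin{lem}\label{triangle}
If the vertices of $\mcH$ are given at most $l$ colours and no vertex has more
than $d$ neighbours of its own colour, then some triangle is monochromatic.
\end{lem}

\begin{proof}
Otherwise each colour occurs in at most two classes of $\mcH$. Give each colour
the weight 2, shared equally among the classes in which it occurs. A class with
more than $d$ vertices either has two or more colours, or has a single colour
that occurs in no other class. In both cases it receives weight at least 2.
There are $l$ such classes, and the remaining class receives at least 1. This
exceeds the total weight $2l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forbidden}]
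Deleting the $d+1$ edges between the classes of sizes 1 and $s_1$ makes $\mcH$
$l$-partite. Deleting at most $d$ edges at one vertex does not, by
Lemma~\ref{triangle}, because a star contains no triangle. So
Theorem~\ref{HPS theorem} applies.

Let the sentence $\psi$ say that there is no subgraph isomorphic to $\mcH$, and
write $L(\varphi)$ for the limit given by Theorem~\ref{main}. By
Lemma~\ref{triangle}, $\psi$ holds in every coloured graph without an inner
triangle, so $L(\psi) > 0$ by Corollary~\ref{counts}(b). Hence the proportion of
graphs in $\Forb_n(\mcH)$ satisfying $\varphi$ tends to
$L(\varphi \wedge \psi)/L(\psi)$. If $s_1 \leq 2$, this is 0 or 1 by
Theorem~\ref{main}(ii).

If $s_1 \geq 3$, let $\varphi_j$ say that $\tau$ fails and that exactly $j$
cycles of length 4 have all their vertices related by $\xi$. By
Corollary~\ref{counts}(b) and Lemmas~\ref{definable} and~\ref{triangle}, we have
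$L(\varphi_j \wedge \psi) > 0$ for every $j \geq 0$. The $\varphi_j$ are pairwise
contradictory, so their limits in $\Forb_n(\mcH)$ all lie strictly between 0
and~1.
\end{proof}

\end{document}
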